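\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\renewcommand{\phi}{\varphi}

\title{The ionization threshold of the Hartree-Fock model with temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in the Hartree-Fock model with temperature, $M$ nuclei of total charge $Z$ bind at most $Z+CM$ electrons, where $C$ depends neither on the nuclei, nor on the temperature, nor on the entropy. More precisely, the excess charge is bounded by the capacity of a neighbourhood of the nuclei, with a temperature-dependent factor, and this bound is optimal up to universal constants. We characterize the entropies for which negative ions disappear at high temperature. For these entropies, the maximal charge of a hot atom is either exactly $Z$, or falls short of $Z$ by an amount of order $\min\{Z,T^{3/4}\}$.
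\end{abstract}

\maketitle

\section{Introduction}

In the \emph{Hartree-Fock model with temperature}, electrons are described by an operator $0\le\gamma\le1$ which minimizes the sum of the Hartree-Fock energy and of a term $T\tr\beta(\gamma)$, with $\beta$ convex. Dolbeault, Felmer and Lewin \cite{DFL} studied this model in $\R^3$ for one nucleus of charge $Z$, under a summability condition on $\beta$ which they call (A4). Their main theorem characterizes the compactness of minimizing sequences and provides a self-consistent equation and a global minimizer. It also shows, by the method of Lieb \cite{Lieb84}, that no minimizer has a charge $q\ge2Z+1$. They left open how the largest possible charge, the \emph{ionization threshold}, depends on $T$.

Much more is known at zero temperature. The \emph{ionization conjecture} asserts that $q\le Z+CM$ for a molecule with $M$ nuclei. Benguria and Lieb \cite{BL} proved it in Thomas-Fermi-von Weizs\"acker theory. Solovej proved it for atoms in reduced and in full Hartree-Fock theory \cite{Sol91,Sol03}, and his method was later extended to other functionals \cite{FNV}. Goto \cite{Goto} obtained bounds for Hartree-Fock molecules which depend on the nuclear configuration. Recent preprints establish $q\le Z+CM$ for the many-body Schr\"odinger operator with nuclear charges at least one \cite{OAI} and in Thomas-Fermi-Dirac-von Weizs\"acker theory \cite{CW}. At positive temperature we know of no improvement on \cite{DFL}. Solovej's method relies on the universal $|x|^{-4}$ profile of the Thomas-Fermi potential, whereas for $T>0$ the profile depends on $\beta$ and $T$.

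We prove the bound $q\le Z+CM$ for all temperatures and all convex entropies, without (A4) and without any condition on the nuclei. The number of nuclei can in fact be replaced by a \emph{capacity}: nuclei lying in a ball of radius $R$ bind at most $Z+C(1+R)$ electrons, however many they are. To our knowledge, both statements are new for Hartree-Fock molecules even at $T=0$. We also find the optimal dependence on $T$, and we determine the threshold of atoms at high temperature.

The proof makes no comparison with Thomas-Fermi theory. A lemma of potential theory shows that a density with too much mass must have a ball in which it creates a potential at least comparable to the screened one. We then show that a self-consistent state has no such ball. Several ingredients are borrowed. Applying the maximum principle to a combination of the potential and the density is an idea of \cite{BL}. Reading off the charge from a lower bound on the screened potential, obtained with a position-dependent length scale, is also the strategy of \cite{OAI}, where it is carried out by a Thomas-Fermi comparison. We further use Onsager's smearing of charges \cite{Ons}, coherent states as in \cite{Lieb81,Sol03}, and a quantum version of the Keller-Osserman estimate \cite{Kel,Oss}.

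Section~\ref{sec:results} contains the statements and their immediate consequences. The proofs of the three theorems are in Section~\ref{sec:proofs}.

\section{Results}\label{sec:results}

\subsection{The free energy and its self-consistent states}

Consider nuclei with charges $z_1,\dots,z_M>0$ at the points of $\cR=\{R_1,\dots,R_M\}$, and put
\[
Z=\sum_kz_k,\qquad V(x)=\sum_k\frac{z_k}{|x-R_k|},\qquad d(x)=\operatorname{dist}(x,\cR).
\]
Let $\cK$ be the set of operators $0\le\gamma\le1$ on $L^2(\R^3)$ with $\tr((1-\Delta)\gamma)<\infty$, and let $\rho_\gamma(x)=\gamma(x,x)$. For $T\ge0$ the free energy is
\[
\cE(\gamma)=\tr\big((-\Delta-V)\gamma\big)+\frac12\iint\frac{\rho_\gamma(x)\rho_\gamma(y)-|\gamma(x,y)|^2}{|x-y|}\,dx\,dy+T\tr\beta(\gamma),
\]
and we set $I(q)=\inf\{\cE(\gamma):\gamma\in\cK,\ \tr\gamma=q\}$. Our only assumption is
\begin{description}
\item[(A)] $\beta$ is convex and continuous on $[0,1]$, and $\beta(0)=\beta'(0)=0$.
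\end{description}
Here and below $\beta'$ is the right derivative. As in \cite{DFL} we omit spin. The proofs are the same with spin if $\rho_\gamma$ and $|\gamma(x,y)|^2$ are summed over the spin variables.

The mean-field operator is
\[
H_\gamma=-\Delta-\phi-K_\gamma,\qquad \phi=V-\rho_\gamma*|\cdot|^{-1},\qquad K_\gamma(x,y)=\frac{\gamma(x,y)}{|x-y|}.
\]
Recall that $K_\gamma\ge0$ and that the negative spectrum of $H_\gamma$ is discrete. We call $\gamma\in\cK$ \emph{self-consistent} if the following holds.
\begin{description}
\item[(S1)] $\gamma=\sum_in_i|u_i\rangle\langle u_i|$ with $n_i\ge0$, where the $u_i$ are orthonormal, $H_\gamma u_i=-E_iu_i$ with $E_i\ge0$, and the closed span of the $u_i$ contains the negative spectral subspace of $H_\gamma$.
\item[(S2)] $n_i\le n_j$ whenever $E_i<E_j$.
\item[(S3)] $T\beta'(a)\le E_i$ whenever $0\le a<n_i$.
\end{description}
This covers every solution of the equation $\gamma=g((H_\gamma-\mu)/T)$, $\mu\le0$, of \cite{DFL}, whether it is a minimizer or not. In that equation $g(\lambda)$ is the minimizer of $\lambda a+\beta(a)$ over $a\in[0,1]$.

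The results involve three quantities attached to the entropy. With $\sup\emptyset=0$, they are
\[
\alpha(T)=\sup\{a\in(0,1]:T\beta(a)\le a^3\},\qquad
\beta_*=\inf_{0<a\le1}\frac{\beta(a)}{a^3},\qquad
\Lambda=\int_0^1\frac{da}{\beta'(a)^{3/2}}.
\]
The function $\alpha$ is nonincreasing and $\alpha(0)=1$. For a compact set $\Omega$ we write $\Omega_s$ for its closed $s$-neighbourhood. The Newtonian capacity $\Cp(\Omega)$ is the infimum of the masses of the positive measures $\omega$ such that $\omega*|\cdot|^{-1}\ge1$ on $\Omega$. It is monotone and subadditive, and the capacity of a ball is its radius.

\subsection{The excess charge}

A constant is called universal if it is independent of the nuclei, of $T$ and of $\beta$. Our main result is the following.

\begin{theorem}[Ionization bound]\label{thm:main}
There is a universal constant $C$ such that, under \textup{(A)} and for all $T\ge0$, the following holds with $\alpha=\alpha(T/C)$.
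\begin{enumerate}
\item Every minimizer of $I(q)$ is self-consistent.
\item Every self-consistent state satisfies
\begin{equation}\label{main}
\tr\gamma\le Z+C\,\alpha^2\Cp(\cR_{1/\alpha}),
\end{equation}
where the last term is $0$ if $\alpha=0$. Hence $I(q)$ has no minimizer for larger $q$.
\item The free energy is bounded from below on $\cK$ and attains its infimum.
\end{enumerate}
\end{theorem}

If the nuclei lie in a ball of radius $R$, then \eqref{main} gives
\[
\tr\gamma-Z\le C\alpha\min\{M,\,1+\alpha R\}\le CM .
\]
Part (3) holds even when the free energy without electronic repulsion is unbounded from below, which is the situation that (A4) excludes. The next theorem shows that \eqref{main} cannot be improved, for any entropy and any region containing the nuclei, except through the value of $C$.

\begin{theorem}[Optimality]\label{thm:opt}
There is a universal constant $C$ with the following property. Assume \textup{(A)}, let $\Omega\subset\R^3$ be compact and nonempty, and suppose that $\alpha=\alpha(CT)>0$. Then one can place finitely many nuclei in $\Omega$, each of charge $\alpha/4$, so that every minimizer of $\cE$ on $\cK$ satisfies
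\[
\tr\gamma\ge Z+C^{-1}\alpha^2\Cp(\Omega_{1/\alpha}).
\]
\end{theorem}

\begin{corollary}[Critical temperature for negative ions]\label{cor}
There is a universal constant $C$ such that, if $T\beta_*>C$, every self-consistent state of every molecule has $\tr\gamma\le Z$. If $T\beta_*<1/C$, some atom has a minimizer with $\tr\gamma>Z$.
\end{corollary}

\begin{proof}
In the first case $\alpha(T/C)=0$. In the second case $\alpha(CT)>0$, and we apply Theorem~\ref{thm:opt} to a single point.
\end{proof}

\begin{remark}
Condition (A4) of \cite{DFL} reads $\sum_jj^2f(Z^2/(4Tj^2))<\infty$, where $f(E)=\max_{0\le a\le1}(Ea-\beta(a))$. Since $f$ is nondecreasing, it forces $f(Z^2/(4Tj^2))=O(j^{-3})$. Together with $f(E)\le E$, this gives $f(E)\le C'E^{3/2}$ for some $C'$ and all $E\ge0$. Hence $\beta(a)\ge\sup_E(Ea-C'E^{3/2})$, and so $\beta_*>0$. For every entropy considered in \cite{DFL}, the bound $2Z+1$ can therefore be replaced by $q\le Z$ at high temperature.
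\end{remark}

\subsection{The ionization threshold}

We say that the charge $q$ is \emph{bound} if $I(q)$ has a minimizer and $I(q)<I(q')$ for all $q'\in[0,q)$. In the setting of \cite{DFL}, this strict inequality is the hypothesis under which minimizing sequences are precompact and the set of minimizers is orbitally stable.

\begin{theorem}[Binding and charge deficit]\label{thm:bind}
There is a universal constant $C$ such that the following holds under \textup{(A)}.
\begin{enumerate}
\item If $T=0$ or $\Lambda=\infty$, every $q\in[0,Z]$ is bound.
\item In all cases, every $q$ with $0\le q\le Z-CM(1+T\beta(1))^{3/4}$ is bound.
\item If $M=1$, $\Lambda<\infty$ and $T\beta_*>C$, every self-consistent state satisfies
\[
\tr\gamma\le Z-C^{-1}\min\big\{Z,\ T^{3/4}\Lambda^{-1/2}\big\}.
\]
\end{enumerate}
\end{theorem}

The case $T=0$ of (1) is classical \cite{LS,Lions}. The condition in (3) holds for large $T$ as soon as $\Lambda<\infty$. Indeed $a\beta'(a)^{-3/2}\le\Lambda$, so that $\beta(a)\ge\frac35\Lambda^{-2/3}a^{5/3}$ and $\beta_*>0$.

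For an atom, let $q_{\max}$ be the supremum of the $q$ for which $I(q)$ has a minimizer. If $\beta_*>0$ and $T$ is large, independently of $Z$, then Corollary~\ref{cor} and Theorem~\ref{thm:bind} give
\[
q_{\max}=Z\quad\text{if }\Lambda=\infty,\qquad\qquad Z-q_{\max}\asymp\min\{Z,T^{3/4}\}\quad\text{if }\Lambda<\infty .
\]
The implied constants depend only on $\beta$.

\begin{example}
Let $\beta(a)=a^m$ with $m>1$. Then $\Lambda=\infty$ exactly when $m\ge5/3$. For $m\le3$ we have $\beta_*=1$. For $m>3$ we have $\alpha(T)=\min\{1,T^{-1/(m-3)}\}$. The resulting thresholds are listed in Table~\ref{tab}.
\end{example}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|}
\hline
$1<m<5/3$ & $5/3\le m\le3$ & $m>3$\\
\hline\hline
$Z-q_{\max}\asymp\min\{Z,T^{3/4}\}$ & $q_{\max}=Z$ & $\sup_Z\,(q_{\max}-Z)\asymp T^{-1/(m-3)}$\\
for all $Z$ & for all $Z$ & and $q_{\max}\ge Z$ for all $Z$\\
\hline
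\end{tabular}
\medskip
\caption{The threshold of an atom for $\beta(a)=a^m$ and $T\ge T_0(m)$.}\label{tab}
\end{table}

\begin{remark}\label{rem:conj}
For an atom, binding is proved in \cite{DFL} when $q\le Z$ and $q\le\sum_jg(-(Z-q)^2/(4Tj^2))$. It is conjectured there that the terms of this sum may be multiplied by $j^2$. If $\Lambda=\infty$, part (1) proves the conjecture and includes the neutral atom. If $\Lambda<\infty$, the weighted sum is at most $\Lambda(Z-q)^3/(8T^{3/2})$, so part (2) proves the conjecture for $Z\ge Z_0(T,\beta)$.
\end{remark}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:opt} and \ref{thm:bind}}\label{sec:proofs}

The letters $C,c$ denote positive universal constants which may change from line to line. Given a density $\rho$, which will be $\rho_\gamma$ except in Lemma~\ref{lem:ball}, we write
\[
N(x,r)=\int_{B(x,r)}\rho,\qquad U_r(x)=\int\frac{\rho(y)\,dy}{\max\{|x-y|,r\}},\qquad \phi_r=V-U_r .
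\]
Since $\rho_\gamma\in L^1\cap L^3$, the function $\phi$ is continuous and subharmonic outside $\cR$, and it vanishes at infinity. If $d(x)>r$, Newton's theorem shows that $\phi_r(x)$ is the mean of $\phi$ over $\partial B(x,r)$. From the definition,
\begin{equation}\label{gauss}
\phi\le\phi_r,\qquad \phi_{2r}(x)\ge\phi_r(x)+\frac{N(x,r)}{2r}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}\leavevmode

\step{Step 1. The relaxed problem.}

\begin{lemma}\label{lem:var}
For every $q\ge0$, the minimum of $\cE$ on $\{\gamma\in\cK:\tr\gamma\le q\}$ is attained and equals $I(q)$. Each minimizer is self-consistent. If its trace is smaller than $q$, then also
\begin{equation}\label{S4}
n_i>a\qquad\text{whenever }0\le a<1\text{ and }E_i>T\beta'(a).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is obtained as in \cite[Section 3.1]{DFL}, and we recall why (A) is enough. The repulsion and the entropy term are nonnegative, so a minimizing sequence has bounded kinetic energy. We pass to a subsequence along which $(1-\Delta)^{1/2}\gamma(1-\Delta)^{1/2}$ converges weakly-$*$ in the trace class. The attraction converges, because $(1-\Delta)^{-1/2}V(1-\Delta)^{-1/2}$ is compact. The kinetic energy and the repulsion are lower semicontinuous by Fatou's lemma. So is $\tr\beta(\gamma)$, which is the supremum of $\sum_j\beta(\langle f_j,\gamma f_j\rangle)$ over finite orthonormal families. This formula also shows that $\tr\beta(\gamma)$ is convex. Thus a minimizer exists.

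A state of trace $q'<q$ can be approximated by a finite rank state with the same trace and with orbitals in $C_c^\infty$. Add $k$ remote and widely spread orbitals, each with occupation $(q-q')/k$. The cost is arbitrarily close to $Tk\beta((q-q')/k)$, which tends to $0$ as $k\to\infty$. So the minimum equals $I(q)$.

Let $\gamma$ be a minimizer. By differentiating along segments and using the convexity of the entropy term, we see that $\gamma$ also minimizes $\tr(H_\gamma\gamma')+T\tr\beta(\gamma')$ over the same set. Conjugation of $\gamma$ by $e^{sA}$, with $A^*=-A$ of finite rank and with range in $H^1$, gives $[H_\gamma,\gamma]=0$. We may therefore diagonalize $\gamma$ by eigenfunctions of $H_\gamma$. We add to these a basis of the eigenfunctions in $\ker\gamma$ which have a negative eigenvalue. The linearized functional is then $\sum_i(T\beta(n_i)-E_in_i)$. Lowering one $n_i$ gives (S3), and in particular $E_i\ge0$. Exchanging two occupation numbers gives (S2). If $\tr\gamma<q$, we may also raise any $n_i<1$. This gives $E_i\le T\beta'(n_i)$ and hence \eqref{S4}.
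\end{proof}

This proves part (1). Part (3) follows from part (2), because by Lemma~\ref{lem:var} the relaxed minimum is constant once $q$ exceeds the right side of \eqref{main}. It remains to prove part (2).

\step{Step 2. Selection of a ball.} This step uses only potential theory, for which we refer to \cite{AG}.

\begin{lemma}\label{lem:ball}
There is a universal constant $C_0\ge2$ with the following property. Let $0\le\rho\in L^1(\R^3)$ and $0<\vartheta\le1/100$. Let $\nu$ be a positive measure which charges every ball and satisfies $\nu(\R^3)<\int\rho$. Then there is a ball $B(x,r)$ such that, with $N=N(x,r)$,
\begin{enumerate}
\item[(i)] $N>0$ and $N(x,4r)+\nu(B(x,8r))\le C_0N$;
\item[(ii)] $w_1-U_r\le C_0N/r$ on $B(x,4r)$, where $w_1$ is the Coulomb potential of the restriction of $\nu$ to $\R^3\setminus B(x,8r)$;
\item[(iii)] $\vartheta d(x)\le40r$, and either $r\ge1/20$ or $rN\ge1/C_0$;
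\item[(iv)] either $r<\vartheta d(x)$ or $rN<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=\int\rho$. Call a ball $B(y,s)$ \emph{marked} if $s\ge\vartheta d(y)$ and $\max\{s,sN(y,s)\}\ge1$. Define
\[
t(x)=\min\big\{s+\tfrac1{100}|x-y|\ :\ B(y,s)\text{ is marked}\big\}.
\]
The minimum is attained and is at least $\min\{1,1/q\}$. The function $t$ is $\frac1{100}$-Lipschitz, and $\vartheta d\le t\le\max\{1,\vartheta d\}$. With a universal constant $b$ to be fixed below, let
\[
w=\nu*|\cdot|^{-1},\qquad \sigma(x)=\frac{N(x,t(x))}{t(x)},\qquad S=(t^{-2}-1)_+,
\]
\[
F(x)=w(x)-U_{t(x)}(x)-b\,\sigma(x)-S(x).
\]
For large $|x|$ we have $t=\vartheta d$, and Fatou's lemma gives $\liminf_{|x|\to\infty}|x|U_{t(x)}(x)\ge q$. The mean of $w$ over the sphere $|x|=L$ is at most $\nu(\R^3)/L$. Hence $F$ takes negative values. It is lower semicontinuous and $\liminf_{|x|\to\infty}F\ge0$, so it has a negative minimum at some point $x_0$.

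Put $t_0=t(x_0)$ and $r=t_0/20$. On $B(x_0,90t_0)$ we have $2r\le t\le40r$, and therefore
\begin{equation}\label{smear}
0\le U_r(x)-U_{t(x)}(x)\le N(x,t(x))/r\le40\,\sigma(x).
\end{equation}

\emph{Averaging.} For $t_0\le\varrho\le90t_0$, let $\langle\cdot\rangle_\varrho$ denote the mean over $B(x_0,\varrho)$. If $|y-x_0|<\varrho+r$, then $B(y,2r)\cap B(x_0,\varrho)$ contains a ball of radius $r/2$. By Fubini's theorem,
\begin{equation}\label{fub}
N(x_0,\varrho+r)/r\le C_1\langle\sigma\rangle_\varrho
\end{equation}
with $C_1$ universal. The function $1/\max\{|\cdot-y|,r\}$ takes values in $[0,1/r]$, and it is harmonic on $B(x_0,\varrho)$ when $|y-x_0|\ge\varrho+r$. Thus $\langle U_r\rangle_\varrho\ge U_r(x_0)-C_1\langle\sigma\rangle_\varrho$. Moreover $\langle w\rangle_\varrho<w(x_0)<\infty$, because $\nu$ charges every ball. We fix $b=C_1+41$ and insert these facts and \eqref{smear} in the inequality $F(x_0)\le\langle F\rangle_\varrho$. The result is
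\begin{equation}\label{avg}
\langle\sigma\rangle_\varrho+\langle S\rangle_\varrho<b\,\sigma(x_0)+S(x_0).
\end{equation}

\emph{The mass near $x_0$.} Let $D=N(x_0,80t_0)$. We claim that
\begin{equation}\label{heavy}
t_0D\ge c\qquad\text{if }t_0<1 .
\end{equation}
Let $B(y,s)$ realize the minimum which defines $t_0$. Then $s\le t_0<1$, so $N(y,s)\ge1/t_0$. If $|x_0-y|\le75t_0$, this proves \eqref{heavy}. Otherwise $s<t_0/4$. The function $f=(s+\frac1{100}|\cdot-y|)^{-2}$ then satisfies
\[
\Delta f=10^{-4}f^2\Big(2-\frac{400\,s}{|\cdot-y|}\Big)\ge c\,t_0^{-4}\qquad\text{on }B(x_0,t_0).
\]
Since $S\ge f-1$ with equality at $x_0$, we get $\langle S\rangle_{t_0}\ge S(x_0)+ct_0^{-2}$. Now \eqref{avg} gives $\sigma(x_0)\ge ct_0^{-2}$, and \eqref{heavy} follows.

As $S(x_0)\le t_0^{-2}$, and $S(x_0)=0$ when $t_0\ge1$, we have in all cases $b\sigma(x_0)+S(x_0)\le CD/t_0$. By \eqref{fub} and the strict inequality \eqref{avg} with $\varrho=90t_0$,
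\begin{equation}\label{doub}
D>0,\qquad N(x_0,90t_0)\le CD .
\end{equation}

\emph{Harnack's inequality.} On the ball $B=B(x_0,89t_0)$ consider
\[
v=w-U_r-F(x_0)+\int_{B(x_0,90t_0)}\frac{\rho(y)\,dy}{\max\{|\cdot-y|,r\}} .
\]
By \eqref{smear} we have $w-U_r\ge F\ge F(x_0)$ on $B$, so $v\ge0$. By \eqref{smear} and \eqref{doub},
\[
v(x_0)\le b\sigma(x_0)+S(x_0)+CD/r\le CD/t_0 .
\]
The function $v$ differs from $w$ by a harmonic function on $B$. By the Riesz decomposition, it is the sum of a nonnegative harmonic function and of $\int_B\mathcal G(\cdot,y)\,d\nu(y)$, where $\mathcal G(x,y)\le|x-y|^{-1}$ is the Green function of $B$. Let $B'=B(x_0,88t_0)$. Since $\mathcal G(x_0,\cdot)\ge c/t_0$ on $B'$, we obtain $\nu(B')\le CD$. The function $v-\int_{B'}\mathcal G(\cdot,y)\,d\nu(y)$ is nonnegative and harmonic on $B'$, so it is at most $CD/t_0$ on $B(x_0,81t_0)$. As $F(x_0)<0$, it follows that
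\begin{equation}\label{harn}
\int_{\R^3\setminus B'}\frac{d\nu(y)}{|\cdot-y|}-U_r\le CD/t_0\qquad\text{on }B(x_0,81t_0).
\end{equation}

By a covering argument, there is $x\in B(x_0,80t_0)$ with $N(x,r)\ge cD$. Then (i) follows from \eqref{doub} and $\nu(B')\le CD$. Property (ii) follows from \eqref{harn}, because the part of $\nu$ in $B'\setminus B(x,8r)$ has a potential at most $CD/r$ on $B(x,4r)$. Property (iii) follows from $\vartheta d(x)\le t(x)\le40r$ and \eqref{heavy}. Finally $t(x)>r$, so $B(x,r)$ is not marked, and this gives (iv).
\end{proof}

\step{Step 3. Local energy estimates.} In Steps 3--5 we consider an operator $\gamma\ge0$ with finite trace and finite kinetic energy, which satisfies (S1), (S2) and
\begin{equation}\label{occ}
n_i\le\kappa\sqrt{1+E_i}\qquad\text{for all }i,
\end{equation}
for some $\kappa\le1$. We do not assume $\gamma\le1$. For a set $J$ of indices put $\gamma_J=\sum_{i\in J}n_i|u_i\rangle\langle u_i|$ and $\rho_J=\rho_{\gamma_J}$. Let
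\[
X(y)=\sum_in_i^2|u_i(y)|^2=\int|\gamma(y,y')|^2\,dy'.
\]
Given a ball $B(x,r)$, let $\chi$ and $\bar\chi$ be $(1/r)$-Lipschitz functions with values in $[0,1]$. We take $\chi=1$ on $B(x,r)$ and $\chi=0$ outside $B(x,2r)$, and $\bar\chi=1$ on $B(x,2r)$ and $\bar\chi=0$ outside $B(x,4r)$. Finally let
\[
\cT=\sum_in_i\big(\|\nabla(\bar\chi u_i)\|^2+E_i\|\bar\chi u_i\|^2\big).
\]

\begin{lemma}\label{lem:loc}
For every set $J$,
\begin{equation}\label{locJ}
\sum_{i\in J}n_iE_i\|\chi u_i\|^2\le\int\chi^2\phi_r\rho_J+\frac{N(x,2r)}{r^2}+\frac2r\int_{B(x,2r)}X .
\end{equation}
Suppose that $\phi_r\le E+V_0$ on $B(x,4r)$, where $E\in\R$ and $V_0$ is the potential of a positive measure of mass $z_0\ge0$. Then
\begin{equation}\label{locall}
\tfrac12\cT\le\big(E+z_0^2+r^{-1}+r^{-2}\big)\int\bar\chi^2\rho+\frac{N(x,4r)}{r^2}.
\end{equation}
If in addition $E\ge r^{-1}+r^{-2}$ and $E\ge z_0^2$, then
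\begin{equation}\label{TX}
\cT\le8E\,N(x,4r),\qquad \int_{B(x,2r)}X\le3\kappa\sqrt{1+E}\;N(x,4r),
\end{equation}
and, whenever $n_i\le\delta$ for all $i\in J$,
\begin{equation}\label{LT}
\Big(\int_{B(x,r)}\rho_J\Big)^{5/3}\le C\delta^{2/3}r^2E\,N(x,4r).
\end{equation}
\end{lemma}

\begin{proof}
Test the equation for $u_i$ against $\chi^2u_i$, take the real part and sum over $J$. With $k(y,y')=|\gamma(y,y')|\,|\gamma_J(y,y')|$, we get
\begin{equation}\label{ims}
\sum_{i\in J}n_i\big(\|\nabla(\chi u_i)\|^2+E_i\|\chi u_i\|^2\big)\le\int\big(\chi^2\phi+|\nabla\chi|^2\big)\rho_J+\iint\frac{\chi(y)^2k(y,y')}{|y-y'|}\,dy\,dy'.
\end{equation}
The kernel $k$ is symmetric. By the Cauchy-Schwarz inequality, $\int k(y,y')\,dy'\le X(y)$ and $k(y,y')^2\le\rho(y)\rho(y')\rho_J(y)\rho_J(y')$. Write
\[
|y|^{-1}=\frac1{\max\{|y|,r\}}+W(y),\qquad W(y)=\big(|y|^{-1}-r^{-1}\big)_+,
\]
so that $\phi+\rho*W=\phi_r$. The first kernel contributes at most $r^{-1}\int\chi^2X$ to the last term of \eqref{ims}. By symmetry, the contribution of $W$ is
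\[
\iint\chi(y)\chi(y')\,k\,W(y-y')+\frac12\iint\big(\chi(y)-\chi(y')\big)^2k\,W(y-y').
\]
We have $2\chi(y)\chi(y')k\le\chi(y)^2\rho_J(y)\rho(y')+\chi(y')^2\rho_J(y')\rho(y)$, so the first integral is at most $\int\chi^2\rho_J\,(\rho*W)$. In the second one, $(\chi(y)-\chi(y'))^2W(y-y')$ is at most $1/r$, and it vanishes unless $y$ or $y'$ lies in $B(x,2r)$. So the second term is at most $r^{-1}\int_{B(x,2r)}X$. This proves \eqref{locJ}.

Now take all the indices and use $\bar\chi$ in place of $\chi$. Then $k\le\rho(y)\rho(y')$, and no symmetrization is needed:
\[
\cT\le\int\bar\chi^2\phi_r\,\rho+\frac{N(x,4r)}{r^2}+\frac1r\sum_in_i^2\|\bar\chi u_i\|^2 .
\]
By \eqref{occ}, $n_i/r\le\frac12E_i+r^{-1}+r^{-2}$. The hydrogen ground state energy gives $V_0\le\frac12(-\Delta)+\frac12z_0^2$. This proves \eqref{locall}, and with it the first bound in \eqref{TX}. The second bound follows from
\[
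\int_{B(x,2r)}X\le\kappa\sum_in_i\sqrt{1+E_i}\,\|\bar\chi u_i\|^2\le\kappa\,N(x,4r)^{1/2}\big(N(x,4r)+\cT\big)^{1/2}.
\]
The Lieb-Thirring inequality \cite{LT} states that $\int\rho_{\gamma'}^{5/3}\le C\delta^{2/3}\tr(-\Delta\gamma')$ if $0\le\gamma'\le\delta$. Applied to $\gamma'=\bar\chi\gamma_J\bar\chi$ and combined with H\"older's inequality, it gives \eqref{LT}.
\end{proof}

\step{Step 4. An upper bound on the potential.}

\begin{lemma}\label{lem:KO}
Let $\delta>0$ and $E_0\ge0$, and suppose that $n_i\ge\delta$ whenever $E_i>E_0$. If $d(x_1)\ge R>0$, then
\[
\phi(x_1)\le E_0+C\Sigma,\qquad\text{where }\ \Sigma=\delta^{-2}R^{-4}+R^{-2}+R^{-1}\sqrt{1+E_0}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume $d(x_1)>R$. Suppose that $\phi(x_1)-E_0=L\Sigma$ with $L$ large. Let $x$ maximize $(R-|x-x_1|)^4(\phi(x)-E_0)$ over the closed ball of radius $R$ about $x_1$. Put $\lambda=\phi(x)-E_0$ and $r=(R-|x-x_1|)/20$. Then $\phi\le E_0+16\lambda$ on $B(x,10r)$. Also $\lambda(20r)^j\ge L\Sigma R^j$ for $j=1,2,4$, so
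\begin{equation}\label{large}
\lambda r\ge cL\sqrt{1+E_0},\qquad\lambda r^2\ge cL,\qquad\delta^2\lambda r^4\ge cL .
\end{equation}

Taking spherical means, we find $\phi_r\le E_0+16\lambda$ on $B(x,4r)$, and $\phi_{10r}(x)\le E_0+16\lambda$. By \eqref{gauss}, $N(x,5r)\le150\lambda r$. For large $L$, \eqref{TX} applies with $E=E_0+16\lambda$ and $z_0=0$. Since $\sqrt{1+E}\le C\lambda r$ by \eqref{large}, it gives $\int_{B(x,2r)}X\le C\lambda^2r^2$. Then \eqref{locJ} with $J=\{i:E_i>E_0\}$ yields
\begin{equation}\label{up}
\delta\sum_i(E_i-E_0)_+\|\chi u_i\|^2\le C\lambda^2r .
\end{equation}

For a lower bound, choose a real function $f$, radial about $x$ and supported in $B(x,r)$, with $\|f\|=1$, $f^2\le Cr^{-3}$ and $\|\nabla f\|^2\le Cr^{-2}$. Put $f_p(y)=e^{ip\cdot y}f(y)$. We have $K_\gamma\ge0$, and $\int\phi f^2\ge\phi(x)$ by subharmonicity. Hence, for $|p|^2\le\lambda/4$ and $L$ large,
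\[
\langle f_p,(H_\gamma+E_0)f_p\rangle\le|p|^2+Cr^{-2}-\lambda\le-\lambda/2 .
\]
By (S1), this implies $\sum_i(E_i-E_0)_+|\langle u_i,f_p\rangle|^2\ge\lambda/2$. We integrate over these $p$ and use
\[
\int_{\R^3}|\langle u_i,f_p\rangle|^2\,dp=(2\pi)^3\|fu_i\|^2\le Cr^{-3}\|\chi u_i\|^2 .
\]
It follows that the left side of \eqref{up} is at least $c\delta\lambda^{5/2}r^3$. Thus $\delta^2\lambda r^4\le C$, and $L\le C$ by \eqref{large}.
\end{proof}

\step{Step 5. The selected ball is large and contains little charge.}

\begin{lemma}\label{lem:excl}
There are universal constants $\kappa,\vartheta\in(0,1/100]$ with the following property. Assume \eqref{occ}, and let $B(x,r)$ be a ball given by Lemma~\ref{lem:ball} for $\rho=\rho_\gamma$. Let $V_0$ and $z_0$ be the potential and the total charge of the nuclei in $B(x,8r)$. Suppose that
\[
z_0\le2C_0N,\qquad\text{and}\qquad\phi_r\le2C_0N/r+V_0\quad\text{on }B(x,4r).
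\]
Then $z_0^2\le CN/r$, $r\ge1/20$ and $N<1$.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\kappa$ and $\vartheta$. If $z_0\neq0$, then $d(x)<8r$, and $rN<1$ by (iv). Hence $z_0^2\le CN/r$ in all cases.

Suppose that $r<1/20$ or $N\ge1$. By (iii), $1+1/r\le CN$. All of Lemma~\ref{lem:loc} then applies with $E=C_2N/r$, for a universal $C_2$. Note that $\sqrt{1+E}\le CN$. Put
\[
\delta=\eta\,E^{-1/2}r^{-2},\qquad J=\{i:n_i>\delta\}.
\]
By \eqref{LT} and (i), the states outside $J$ carry a mass at most $C\eta^{2/5}N$ in $B(x,r)$. We fix a universal $\eta>0$ for which this is at most $N/2$. Then $J$ is finite and nonempty, and
\begin{equation}\label{half}
\int_{B(x,r)}\rho_J\ge N/2 .
\end{equation}
Let $E_0=\min_{i\in J}E_i$. From $E_0N/2\le\cT$ and \eqref{TX} we get $E_0\le CE$. Applying \eqref{occ} to an index which realizes $E_0$, we find $\delta\le C\kappa N$. On the other hand $\delta=\eta\,C_2^{-1/2}N(rN)^{-3/2}$. Therefore
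\begin{equation}\label{rN}
rN\ge c\,\kappa^{-2/3}.
\end{equation}
For small $\kappa$, property (iv) now forces $d(x)>r/\vartheta$.

By (S2), $n_i>\delta$ whenever $E_i>E_0$. We apply Lemma~\ref{lem:KO} with $R=r/(2\vartheta)$ at each point of $B(x,4r)$. We have
\[
\delta^{-2}R^{-4}=16\,\vartheta^4\eta^{-2}E,\qquad R^{-2}\le4\vartheta^2E,\qquad R^{-1}\sqrt{1+E_0}\le C\vartheta E .
\]
So $\phi\le E_0+C\vartheta E$ on $B(x,4r)$. The same bound holds for $\phi_{2r}$ on $B(x,2r)$, and \eqref{gauss} gives
\[
\phi_r(y)\le E_0+C\vartheta E-\frac{N(y,r)}{2r}\qquad\text{for }y\in B(x,2r).
\]
We insert this in \eqref{locJ}. The left side of \eqref{locJ} is at least $E_0\int\chi^2\rho_J$, so the terms containing $E_0$ cancel. With \eqref{TX} and (i), what remains is
\[
\int_{B(x,r)}\rho_J(y)\,N(y,r)\,dy\le C\Big(\vartheta+\frac1{rN}+\kappa\Big)N^2 .
\]
By \eqref{half}, some subset of $B(x,r)$ of diameter less than $r$ carries a $\rho_J$-mass at least $cN$. Hence the left side is at least $cN^2$. In view of \eqref{rN}, this is impossible when $\vartheta$ and $\kappa$ are small enough.
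\end{proof}

From now on, $\kappa$ and $\vartheta$ are the constants of Lemma~\ref{lem:excl}.

\step{Step 6. The bound under the normalization \eqref{occ}.} We prove that (S1), (S2) and \eqref{occ} imply
\begin{equation}\label{norm}
\tr\gamma\le Z+C\Cp(\cR_1).
\end{equation}
Let $\omega$ be a finite positive measure whose potential is at least $1$ on $\cR_1$. Let $\omega'$ be a Gaussian probability measure, and let $h$ be the potential of $A\omega+\omega'$, where $A$ will be chosen below. The minimum principle outside each ball $B(R_k,1)$ gives $h\ge A\min\{1,1/d\}$. Put
\[
\nu=\sum_kz_k\delta_{R_k}+A\omega+\omega'.
\]
Since $\Cp(\cR_1)\ge1$, it is enough to show that $\tr\gamma\le\nu(\R^3)$ for a universal $A$.

Suppose not, and take the ball $B(x,r)$ of Lemma~\ref{lem:ball}. Let $h_1$ be the potential of the part of $A\omega+\omega'$ outside $B(x,8r)$. By (i) and (ii), $z_0\le C_0N$ and
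\[
\phi_r\le C_0N/r+V_0-h_1\qquad\text{on }B(x,4r).
\]
Lemma~\ref{lem:excl} gives $r\ge1/20$, $N<1$ and $z_0^2\le C/r$. By (iii), $d\le41r/\vartheta$ on $B(x,r)$, so $h\ge A\vartheta/(41r)$ there. By (i), the mean of $h-h_1$ over $B(x,r)$ is at most $C/r$. As $h_1$ is harmonic in $B(x,8r)$, we get $h_1(x)\ge(cA-C)/r$. Comparing the Coulomb kernels shows that $h_1\ge\frac23h_1(x)$ on $B(x,4r)$.

We can therefore apply \eqref{locall} with $E=(C-cA)/r$. Since $\cT\ge0$ and $r^{-2}\le20/r$, it gives
\[
(cA-C)\int\bar\chi^2\rho\le20\,N(x,4r)\le20\,C_0N .
\]
But $\int\bar\chi^2\rho\ge N>0$. This is a contradiction for large $A$, and \eqref{norm} is proved.

\step{Step 7. Scaling.} Let $\gamma$ be self-consistent and let $\alpha=\alpha(\kappa^2T)$. By (S3), $T\beta(n_i)\le E_in_i$. If $n_i>\alpha$, then $n_i^3<\kappa^2T\beta(n_i)\le\kappa^2E_in_i$. Hence
\begin{equation}\label{occ2}
n_i\le\max\big\{\alpha,\ \kappa\sqrt{E_i}\big\}.
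\end{equation}
For every $\tau>0$, properties (S1) and (S2) are preserved by the substitution
\begin{equation}\label{scale}
u_i\to\tau^{3/2}u_i(\tau\,\cdot),\quad n_i\to\tau n_i,\quad E_i\to\tau^2E_i,\quad z_k\to\tau z_k,\quad R_k\to R_k/\tau .
\end{equation}
Take any $a>0$ with $a\ge\alpha$, and let $\tau=\kappa/a$. By \eqref{occ2}, the rescaled state satisfies \eqref{occ}. So \eqref{norm} gives $\tau(\tr\gamma-Z)\le C\tau^{-1}\Cp(\cR_\tau)$. As $\tau\le1/a$, we conclude that
\[
\tr\gamma\le Z+Ca^2\Cp(\cR_{1/a}).
\]
For $C\ge\kappa^{-2}$ we may take $a=\alpha(T/C)$ if this number is positive. If it is zero, we let $a\to0$ and use $a^2\Cp(\cR_{1/a})\le Ma$. The proof of Theorem~\ref{thm:main} is complete.\qed

\subsection{Proof of Theorem \ref{thm:opt}}

Let $\eta>0$ be a small universal constant, and let $z=\alpha/4$. By the continuity of $\beta$, we have $T\beta(\alpha)\le\alpha^3/C$, where $C$ is the constant in the statement. We place the nuclei at Fekete-type points. Choose $M\ge1$ and $R_1,\dots,R_M\in\Omega$ to minimize
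\[
\sum_{k<l}|R_k-R_l|^{-1}-\eta\alpha M .
\]
A minimizer exists because $\Omega$ is compact and the sum grows at least quadratically in $M$. Removing or adding one point shows that
\begin{equation}\label{fek}
\sum_{l\ne k}\frac1{|R_k-R_l|}\le\eta\alpha\quad\text{for all }k,\qquad\qquad\sum_l\frac1{|y-R_l|}\ge\eta\alpha\quad\text{for all }y\in\Omega .
\end{equation}
Let $y\in\Omega$ and $|x-y|\le1/\alpha$. Either some $R_l$ is within distance $2/\alpha$ of $x$, or $|x-R_l|\le2|y-R_l|$ for all $l$. In both cases $\sum_l|x-R_l|^{-1}\ge\eta\alpha/2$. Hence
\begin{equation}\label{capM}
\Cp(\Omega_{1/\alpha})\le\frac{2M}{\eta\alpha}.
\end{equation}

By \eqref{fek}, the balls $B(R_k,r_0)$ with $r_0=1/(2\eta\alpha)$ are disjoint. Since $zr_0=1/(8\eta)$ is large, a truncation of the hydrogen ground state gives a normalized radial function $f$, supported in $B(0,r_0)$, with $\langle f,(-\Delta-z/|x|)f\rangle\le-z^2/5$. Put $f_k=f(\cdot-R_k)$ and $\gamma_0=\alpha\sum_k|f_k\rangle\langle f_k|$. The self-interaction of each $f_k$ cancels. By Newton's theorem and \eqref{fek},
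\[
\cE(\gamma_0)\le M\alpha^3\Big(-\frac1{80}+\frac\eta2+\frac1C\Big)\le-\frac{M\alpha^3}{96}
\]
if $\eta$ is small and $C$ is large.

Next we bound $\cE$ from below. If $R_k$ is the nucleus nearest to $x$, then $|x-R_l|\ge|R_k-R_l|/2$ for all $l$. So $V\le z/d+2z\eta\alpha$. We use the inequality $-\Delta\ge\operatorname{div}Y-|Y|^2$ for the vector field
\[
Y(x)=\frac z2\sum_k\Big(1-\frac{|x-R_k|}{r_0}\Big)_+\frac{x-R_k}{|x-R_k|}.
\]
It satisfies $|Y|\le z/2$ and $\operatorname{div}Y\ge z/d-3z\eta\alpha$. Therefore $-\Delta-V\ge-z^2/4-5z\eta\alpha\ge-\alpha^2/32$ for small $\eta$. It follows that $\cE(\gamma)\ge-\alpha^2\tr\gamma/32$ on $\cK$.

A minimizer of $\cE$ on $\cK$ must thus have $\tr\gamma\ge M\alpha/3=Z+M\alpha/12$. We conclude by \eqref{capM}.\qed

\subsection{Proof of Theorem \ref{thm:bind}}

By Lemma~\ref{lem:var}, the charge $q$ is bound if every minimizer of the relaxed problem has trace $q$. For parts (1) and (2) we therefore suppose that some relaxed minimizer $\gamma$ has $\tr\gamma<q$, so that \eqref{S4} holds. Put $z=Z-\tr\gamma$. In both cases $z>0$.

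\step{Part (1).} Dominated convergence with respect to the total charge distribution shows that
\[
\int_{L<|x|<2L}\Big|\phi(x)-\frac z{|x|}\Big|\,dx=o(L^2)\qquad\text{as }L\to\infty .
\]
Place in this annulus at least $c_zL^{3/2}$ disjoint balls of radius $\ell=C_z\sqrt L$, where $c_z,C_z>0$ depend only on $z$. In each ball choose a normalized function $f$ with $f^2\le C\ell^{-3}$ and $\|\nabla f\|^2\le C\ell^{-2}\le z/(8L)$. The errors $\int|\phi-z/|x||\,f^2$ add up to $o(L^{1/2})$, so they exceed $z/(8L)$ for only $o(L^{3/2})$ balls. On the span of the remaining functions,
\[
H_\gamma\le-\Delta-\phi\le-\frac z{4L}.
\]
By the min-max principle, $\#\{i:E_i>E\}\ge c_z'E^{-3/2}$ for all small $E>0$. By \eqref{S4},
\[
\tr\gamma=\int_0^1\#\{i:n_i>a\}\,da\ge\int_0^1\#\{i:E_i>T\beta'(a)\}\,da .
\]
Since $\beta'(a)\to0$ as $a\to0$, the last integral is infinite if $T=0$ or $\Lambda=\infty$. This is a contradiction.

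\step{Part (2).} Let $\Theta=1+T\beta(1)$. By \eqref{S4} and $\beta'(1/2)\le2\beta(1)$, we have $n_i>1/2$ whenever $E_i>2\Theta$. Lemma~\ref{lem:KO} only requires \eqref{occ} with $\kappa$ replaced by $1$, and this holds because $n_i\le1$. With $R=\Theta^{-1/4}$, the lemma gives $\phi\le C\Theta$ on $\{d\ge R\}$. By the maximum principle,
\[
\phi(x)\le C\Theta\sum_k\frac R{|x-R_k|}\qquad\text{on }\{d\ge R\}.
\]
The mean of $\phi$ over a large sphere $|x|=L$ is at least $z/L$. Hence $z\le CM\Theta^{3/4}$, and $q>\tr\gamma\ge Z-CM\Theta^{3/4}$. This contradicts the assumption on $q$.

\step{Part (3).} Let $R_1=0$ and let $\gamma$ be self-consistent. If $T\beta_*>\kappa^{-2}$, then \eqref{occ2} reads $n_i\le\kappa\sqrt{E_i}$. By (S3) we also have $n_i\le G(E_i)$, where
\[
G(E)=\sup\{a\in[0,1):T\beta'(a)\le E\}.
\]
The function $G$ is nondecreasing and positive on $(0,\infty)$. By Fubini's theorem, $\int_0^\infty G(E)E^{-5/2}\,dE=\frac23\Lambda T^{-3/2}$. Put $\zeta=\min\{Z/2,\ \varepsilon T^{3/4}\Lambda^{-1/2}\}$ with $\varepsilon>0$ to be chosen. Then
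\begin{equation}\label{zeta}
\zeta\le Z/2,\qquad\zeta^2\int_0^\infty G(E)E^{-5/2}\,dE\le\varepsilon^2 .
\end{equation}
We shall show that $\tr\gamma\le Z-\zeta/2$. This claim, \eqref{zeta} and the two bounds on $n_i$ are invariant under \eqref{scale}, if we replace $\zeta$ by $\tau\zeta$ and $G$ by $\tau G(\cdot/\tau^2)$. So we may assume that $\zeta\ge\max\{C_0,40/\vartheta\}$. Note that \eqref{occ} holds.

For a large universal constant $L$, define
\[
\bar\rho(y)=L\,G\Big(\frac{L\zeta}{|y|}\Big)\Big(\frac\zeta{|y|}\Big)^{3/2},\qquad\nu=(Z-\zeta)\delta_0+\bar\rho\,dy .
\]
We have $\int\bar\rho=4\pi L^{5/2}\zeta^3\int_0^\infty G(E)E^{-5/2}\,dE$. By \eqref{zeta}, this is at most $\zeta/2$ if $\varepsilon$ is small in terms of $L$. Suppose that $\tr\gamma>Z-\zeta/2$. Then $\tr\gamma>\nu(\R^3)$, and we take the ball $B(x,r)$ of Lemma~\ref{lem:ball}.

If $|x|<8r$, then (i) gives $Z-\zeta\le C_0N$. Hence $Z\le2C_0N$ and $N\ge\zeta/C_0\ge1$. By (ii), $\phi_r\le C_0N/r+V$ on $B(x,4r)$. This contradicts Lemma~\ref{lem:excl}.

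So $|x|\ge8r$. Put $P=\zeta/|x|$. By (iii), $Pr\ge\zeta\vartheta/40\ge1$. By (ii) and $w_1(y)\ge(Z-\zeta)/|y|$,
\[
\phi_r\le C_0N/r+2P\qquad\text{on }B(x,4r).
\]
If $P\le N/r$, then $N\ge1$, and Lemma~\ref{lem:excl} is contradicted again.

The remaining case is $N/r<P$. Then $\phi_r\le CP$ on $B(x,4r)$, and $r^{-1}+r^{-2}\le CP$ by (iii) and $Pr\ge1$. By \eqref{TX} and (i), $\cT\le C_3PN$ with $C_3$ universal. The states with $E_i\le2C_3P$ therefore carry a mass at least $N/2$ in $B(x,r)$. Their occupation numbers are at most $G(2C_3P)$, so \eqref{LT} gives
\[
N\le C\,G(2C_3P)\,P^{3/2}r^3 .
\]
On the other hand $\zeta/|y|\ge P/2$ on $B(x,r)$, and (i) gives
\[
C_0N\ge\int_{B(x,r)}\bar\rho\ge c\,L\,G(LP/2)\,P^{3/2}r^3 .
\]
The constants $C$, $c$, $C_0$ and $C_3$ do not depend on $L$. The last two inequalities are incompatible when $L$ is large.\qed

\subsection*{Concluding remarks}

In the proof of Theorem~\ref{thm:main}(2), the entropy enters only through two facts: the occupation numbers increase with the binding energy, and they obey \eqref{occ2}. This is why the constant is uniform in $\beta$ and $T$, and why the bound holds for self-consistent states which are not minimizers.

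We have not computed the constants. In particular, we do not obtain the sharp value of the excess charge of an atom at $T=0$, and for small $Z$ and low temperature the bound $2Z+1$ of \cite{DFL} remains the better one. The nuclear charges in Theorem~\ref{thm:opt} are not integers. Finally, the conjecture recalled in Remark~\ref{rem:conj} remains open when $\Lambda<\infty$ and $Z<Z_0(T,\beta)$.

\begin{thebibliography}{99}
\bibitem{AG} D. H. Armitage and S. J. Gardiner, \emph{Classical Potential Theory}, Springer, 2001.
\bibitem{BL} R. Benguria and E. H. Lieb, The most negative ion in the Thomas-Fermi-von Weizs\"acker theory of atoms and molecules, \emph{J. Phys. B} 18 (1985), 1045--1059.
\bibitem{CW} L. Chen and Y. Wu, A complete resolution of the ionization conjecture in molecular Thomas-Fermi-Dirac-von Weizs\"acker theory, arXiv:2610.09997.
\bibitem{DFL} J. Dolbeault, P. Felmer and M. Lewin, Stability of the Hartree-Fock model with temperature, arXiv:0802.1577.
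\bibitem{FNV} R. L. Frank, P. T. Nam and H. Van Den Bosch, The maximal excess charge in M\"uller density-matrix-functional theory, arXiv:1608.05625.
\bibitem{Goto} Y. Goto, The maximal negative ion of molecules in Schr\"odinger, Hartree-Fock, and M\"uller theories, arXiv:2107.01826.
\bibitem{Kel} J. B. Keller, On solutions of $\Delta u=f(u)$, \emph{Comm. Pure Appl. Math.} 10 (1957), 503--510.
\bibitem{Lieb81} E. H. Lieb, Thomas-Fermi and related theories of atoms and molecules, \emph{Rev. Mod. Phys.} 53 (1981), 603--641.
\bibitem{Lieb84} E. H. Lieb, Bound on the maximum negative ionization of atoms and molecules, \emph{Phys. Rev. A} 29 (1984), 3018--3028.
\bibitem{LS} E. H. Lieb and B. Simon, The Hartree-Fock theory for Coulomb systems, \emph{Comm. Math. Phys.} 53 (1977), 185--194.
\bibitem{LT} E. H. Lieb and W. Thirring, Bound for the kinetic energy of fermions which proves the stability of matter, \emph{Phys. Rev. Lett.} 35 (1975), 687--689.
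\bibitem{Lions} P.-L. Lions, Solutions of Hartree-Fock equations for Coulomb systems, \emph{Comm. Math. Phys.} 109 (1987), 33--97.
\bibitem{Ons} L. Onsager, Electrostatic interaction of molecules, \emph{J. Phys. Chem.} 43 (1939), 189--196.
\bibitem{OAI} OpenAI, Uniform excess charge for Coulomb molecules and the outer radius of neutral atoms, preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem{Oss} R. Osserman, On the inequality $\Delta u\ge f(u)$, \emph{Pacific J. Math.} 7 (1957), 1641--1647.
\bibitem{Sol91} J. P. Solovej, Proof of the ionization conjecture in a reduced Hartree-Fock model, \emph{Invent. Math.} 104 (1991), 291--311.
\bibitem{Sol03} J. P. Solovej, The ionization conjecture in Hartree-Fock theory, \emph{Ann. of Math.} 158 (2003), 509--576.
\end{thebibliography}

\end{document}
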